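\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\mathbf O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\title{Fuchsian Systems with Prescribed Residues for Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
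Let $G$ be a simply connected, almost simple complex group. We ask whether every irreducible logarithmic $G$-connection on $\PP$ can be deformed to a Fuchsian system while its residues stay in their adjoint orbits. We prove that this is so for $SL_n$ and $Sp_{2n}$, and for every $G$ when two of the residues are regular semisimple. We construct rigid counterexamples for every non-symplectic $G$ whose Weyl group contains $-1$. As an application, we show that for $G_2$, $E_8$, $Spin_{8m-1}$ and $Spin_{8m}$ the additive and multiplicative Deligne--Simpson problems have different answers, and the analogue of the purity conjecture of Hausel, Letellier and Rodriguez-Villegas is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected, almost simple group over $\C$, with Lie algebra $\g$, Cartan subalgebra $\ft$ and Weyl group $W$. Given a finite set $D=\{p_1,\ldots,p_k\}\subset\PP$, a \emph{Fuchsian system} is a connection on the trivial $G$-bundle over $\PP$ with logarithmic poles along $D$. It is determined by its residues $A_i\in\g$, which satisfy $A_1+\cdots+A_k=0$. Its monodromy is a tuple of elements $g_i\in G$ satisfying $g_1\cdots g_k=1$. A tuple of either kind is \emph{irreducible} if it lies in no proper parabolic subalgebra (resp.\ subgroup). The \emph{additive} (resp.\ \emph{multiplicative}) \emph{Deligne--Simpson problem} asks for an irreducible tuple with entries in prescribed conjugacy classes (cf.\ \cite{Kostov}).

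For $GL_n$, Bolibruch and Kostov have shown that every irreducible local system comes from some Fuchsian system (see \cite{AB}); their theorem does not prescribe the residues. Kostov \cite{Kostov} and Crawley-Boevey \cite{CB03,CB04} have developed the two Deligne--Simpson problems in parallel. Further, Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} have conjectured that for generic semisimple classes, the monodromy map identifies the pure part of the cohomology of the multiplicative moduli space with the cohomology of the additive one. For general $G$, Kamgarpour, Nam, Whitbread and Giannini \cite{KNWG} have counted the points of both spaces over finite fields, for generic regular semisimple classes.

Underlying any such comparison is the following generic form of the Riemann--Hilbert problem. Fix adjoint orbits $\bO_1,\ldots,\bO_k\subset\g$. \emph{Are the Fuchsian systems dense among the irreducible logarithmic $G$-connections with residues in the $\bO_i$?} To our knowledge, this has been open outside type $A$. Our main result (Theorems \ref{positive} and \ref{negative}) is the following.

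\begin{theorem}\label{main}
\begin{enumerate}
\item Suppose that $G$ is $SL_n$ or $Sp_{2n}$, or that two of the $\bO_i$ are regular semisimple. Then every irreducible connection with residues in the $\bO_i$ is a limit of Fuchsian systems with residues in the $\bO_i$.
\item Suppose that $-1\in W$ and that $G$ is not isomorphic to a symplectic group. There is a nilpotent orbit $\bO$ such that, for very general $b\in\ft$, some irreducible rigid connection with residues in $G\cdot b,\ \bO,\ \bO$ has non-trivial underlying bundle. Such a connection is not a limit of Fuchsian systems with residues in these orbits.
\end{enumerate}
\end{theorem}

Thus one regular semisimple orbit is not enough in (1). The case of $SL_n$ is close to the work cited above, and we claim no novelty for it. The theorem decides whether the answer is always yes for all $G$ except those of type $E_6$ or $D_{2m+1}$, $m\geq2$. We have not settled those types.

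The counterexamples can be specialized to nilpotent residues, which gives our second result (Theorems \ref{DS} and \ref{purity}).

\begin{theorem}\label{second}
Let $G$ be one of $G_2$, $E_8$, $Spin_{8m-1}$, $Spin_{8m}$, where $m\geq1$.
\begin{enumerate}
\item There are three nilpotent orbits for which the additive Deligne--Simpson problem has no solution, although the multiplicative problem for the corresponding unipotent classes has one.
\item For generic triples of regular semisimple classes near the identity, pull-back by the monodromy map is not injective on the pure part of the middle cohomology of the character variety.
\end{enumerate}
\end{theorem}

We proceed as follows. In Section 2, we collect standard facts on bundles and connections over $\PP$ and on their deformations.

In Section 3, we prove Theorem \ref{main}(1). If the bundle does not change under deformation, then every holomorphic Higgs field on it is the covariant derivative of a nilpotent endomorphism (Proposition \ref{primitive} and Lemma \ref{nilpotent}). We show that under our hypotheses this makes the connection reducible.

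In Section 4, we attach a non-trivial bundle to a two-colouring of the Dynkin diagram, and construct the connections of Theorem \ref{main}(2).

In Section 5, we apply these results to the Deligne--Simpson problem and to purity.

\section{Bundles and Connections on the Projective Line}

This section fixes notation and recalls the results that we use. For logarithmic connections we refer to \cite{Deligne}, for root systems to \cite{Bourbaki}, and for nilpotent orbits to \cite{CM}.

\subsection{Roots}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and let $N$ be the unipotent radical of $B$. We write $\ft,\bb,\n$ for their Lie algebras, and $\bb^-,\n^-$ for the opposite subalgebras. The simple roots $\alpha_1,\ldots,\alpha_r$ are numbered as in \cite{Bourbaki}, with Chevalley generators $e_j,f_j$. We write $Q^\vee$ for the coroot lattice, and $\rho^\vee$ for the sum of the fundamental coweights. The Killing form identifies $\bb^-$ with the dual of $\bb$. An element $b\in\ft$ is \emph{very general} if $\langle\omega,b\rangle\notin\Q$ for every non-zero weight $\omega$.

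\subsection{Regular Elements}\label{kostant}
Let $f=\sum c_jf_j$ with all $c_j\neq0$. The centralizer of $f$ lies in $\n^-$, and $f$ fixes exactly one point of each partial flag variety. Let $\chi:\g\to\ft/W$ be the adjoint quotient. By Kostant \cite{Kostant}, all elements of $f+\bb$ are regular, and the $N$-invariant map $\chi:f+\bb\to\ft/W$ is smooth and surjective.

\subsection{Bundles}\label{bundles}
Let $\Omega\cong\cO(-2)$ be the canonical sheaf of $\PP$. By Grothendieck \cite{Groth}, every $G$-bundle is induced from the $T$-bundle attached to some $\eta\in Q^\vee$, unique up to $W$. For this bundle $E_\eta$, we have
\[
\ad E_\eta=(\ft\otimes\cO)\oplus\bigoplus_\alpha\g_\alpha\otimes\cO(\langle\alpha,\eta\rangle).
\]
The bundles of a given type form a locally closed substack of the stack of all bundles, and the trivial type is open. If $\eta\neq0$, then some root has $\langle\alpha,\eta\rangle\geq2$, because $Q^\vee$ contains no non-zero minuscule coweight. Bundles for the adjoint group are classified in the same way by arbitrary coweights, and those that lift to $G$ are the ones with $\eta\in Q^\vee$.

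\subsection{Connections}\label{connections}
By a \emph{connection} we mean a pair $(E,\nabla)$ consisting of a $G$-bundle and a connection on it with logarithmic poles along $D$. A residue $A$ is \emph{non-resonant} if no eigenvalue of $\ad A$ is a non-zero integer. In that case $\nabla=d+A\,dw/w$ in a suitable holomorphic frame near the pole $w=0$, and the local monodromy is conjugate to $\exp(-2\pi iA)$.

We call $(E,\nabla)$ \emph{irreducible} if its monodromy is. The centralizer of a non-zero element of $\g$ lies in a proper parabolic subgroup, so in this case $\ad E$ has no non-zero flat section. The conjugation orbit of an irreducible tuple is closed and has finite stabilizer (cf.\ \cite{Richardson}). Hence it is a whole fibre of the invariant theory quotient.

If $(E,\nabla)$ is reducible, then for some fundamental weight $\omega$ the associated bundle $V(\omega)_E$ has a $\nabla$-stable line subbundle $\ell$ whose fibres lie in the closed orbit of $\mathbb P(V(\omega))$. The residue theorem gives
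\begin{equation}\label{degree}
\deg\ell=-\sum_{p\in D}\bigl(\text{the eigenvalue of $\Res_p\nabla$ on $\ell_p$}\bigr).
\end{equation}

\subsection{Deformations}\label{deformations}
Let $(E,\nabla)$ have residues $A_i\in\bO_i$. Consider the locally free sheaves
\begin{align*}
\mathcal S&=\{\psi\in\ad E\otimes\Omega(D)\mid\Res_{p_i}\psi\in\im(\ad A_i)\text{ for all }i\},\\
\mathcal Z&=\{a\in\ad E\mid[A_i,a(p_i)]=0\text{ for all }i\}.
\end{align*}
Deformations of $(E,\nabla)$ with residues in the $\bO_i$ are governed by the complex $\mathcal C=[\nabla:\ad E\to\mathcal S]$. The tangent space is $\mathbb H^1(\mathcal C)$, obstructions lie in $\mathbb H^2(\mathcal C)$, and $\mathbb H^1(\mathcal C)\to H^1(\ad E)$ gives the induced deformation of $E$ (cf.\ \cite{BR,BHH}). The Serre dual of $\mathcal C$ is $[\nabla:\mathcal Z\to\ad E\otimes\Omega]$.

Suppose that $(E,\nabla)$ is irreducible. Then $\mathbb H^0(\mathcal C)=\mathbb H^2(\mathcal C)=0$. So there is an algebraic versal family with smooth connected base, and Riemann--Roch gives
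\begin{equation}\label{dimension}
\dim\mathbb H^1(\mathcal C)=\sum_i\dim\bO_i-2\dim G.
\end{equation}
We call $(E,\nabla)$ \emph{rigid} if this number is zero. All nearby connections with residues in the $\bO_i$ are then isomorphic to $(E,\nabla)$.

\section{The General Connection with Given Residues}

In this section we prove Theorem \ref{main}(1). We compare deformations of a connection with deformations of its bundle, as Biswas, Heu and Hurtubise \cite{BHH} do for isomonodromic families.

Take the versal family of an irreducible connection, as in \S\ref{deformations}. The type of the bundle is constant on a dense Zariski open subset of the base. This subset meets the analytically open set on which the monodromy is irreducible. Let $(E,\nabla)$ be a member of both sets, with residues $A_i$. We have to show that $E$ is trivial.

\begin{prop}\label{primitive}
The map $\nabla:H^0(\mathcal Z)\to H^0(\ad E\otimes\Omega)$ is bijective.
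\end{prop}
\begin{proof}
The base is reduced, so near $(E,\nabla)$ it maps into a single reduced stratum of the stack of bundles. Hence $\mathbb H^1(\mathcal C)\to H^1(\ad E)$ is zero. The exact sequence
\[
\mathbb H^1(\mathcal C)\to H^1(\ad E)\to H^1(\mathcal S)\to\mathbb H^2(\mathcal C)=0
\]
shows that $H^1(\ad E)\to H^1(\mathcal S)$ is bijective. The map in the statement is its Serre dual, up to sign.
\end{proof}

\begin{lemma}\label{nilpotent}
Every $a\in H^0(\mathcal Z)$ is nilpotent at every point of $\PP$.
\end{lemma}
\begin{proof}
Let $H$ be the identity component of the group of automorphisms of $E$ fixing all the $A_i$. It is a linear algebraic group with Lie algebra $H^0(\mathcal Z)$. It acts by affine maps on the space
\[
\mathbb A=\nabla+H^0(\ad E\otimes\Omega)
\]
of connections on $E$ with residues $A_i$. By Proposition \ref{primitive}, the orbit of $\nabla$ is open, hence dense in $\mathbb A$. So the invariant functions of the monodromy are constant on $\mathbb A$. It follows from \S\ref{connections} that every member of $\mathbb A$ is irreducible.

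A torus in $H$ has a fixed point in $\mathbb A$, and its Lie algebra consists of flat sections for that connection. Hence the torus is trivial, and $H$ is unipotent. Evaluation at a point of $\PP$ is a homomorphism of algebraic groups $H\to G$, and the lemma follows.
\end{proof}

The next lemma is the differential form of a well-known argument for Laffey's theorem on commutators of rank one \cite{Laffey}.

\begin{lemma}\label{rankone}
Let $(V,\partial)$ be a finite-dimensional differential module over $\C(z)$, and let $a$ be a $\C(z)$-linear endomorphism such that $\theta=\partial a-a\partial$ has rank one. Then $\ker a$ or $\im a$ is stable under $\partial$.
\end{lemma}
\begin{proof}
For $v\in\ker a$, we have $\theta v=-a\partial v$. If $\theta$ kills $\ker a$, this shows that $\ker a$ is stable. Otherwise it shows that the line $\im\theta$ lies in $\im a$. Then $\partial(av)=\theta v+a\partial v\in\im a$ for all $v\in V$.
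\end{proof}

\begin{theorem}\label{positive}
Suppose that $G$ is $SL_n$ or $Sp_{2n}$, or that two of the $\bO_i$ are regular semisimple. Then the Fuchsian systems form a dense open subset of the versal family of any irreducible connection with residues in the $\bO_i$.
\end{theorem}
\begin{proof}
Let $(E,\nabla)$ be as above, and suppose that $E$ is non-trivial.

\emph{Case 1: $G=SL_n$.} The standard vector bundle $V$ is non-trivial of degree zero. So there are non-zero sections $s$ of $V(-1)$ and $s^*$ of $V^*(-1)$. The trace of $\theta=s\otimes s^*$ is a section of $\Omega$, hence zero. Thus $\theta\in H^0(\ad E\otimes\Omega)$. By Proposition \ref{primitive} and Lemma \ref{nilpotent}, we have $\theta=\nabla a$ with $a$ non-zero and nilpotent. Over $\C(z)$, both $\ker a$ and $\im a$ are non-zero proper subspaces. By Lemma \ref{rankone} one of them is $\nabla$-stable, which contradicts irreducibility.

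\emph{Case 2: $G=Sp_{2n}$.} We argue as in Case 1, taking for $s^*$ the image of $s$ under the symplectic form, so that $\theta$ is symplectic. Now $\ker a$ and $\im a$ are orthogonal complements of each other, so both are stable. Their intersection is isotropic, and it is non-zero because $a$ is non-zero and nilpotent. This again contradicts irreducibility.

\emph{Case 3: $\bO_1$ and $\bO_2$ are regular semisimple.} For $a\in H^0(\mathcal Z)$, the values $a(p_1)$ and $a(p_2)$ lie in Cartan subalgebras, so they vanish by Lemma \ref{nilpotent}. Thus
\[
H^0(\mathcal Z)\subset H^0(\ad E(-p_1-p_2)).
\]
Since $\Omega\cong\cO(-p_1-p_2)$, Proposition \ref{primitive} shows that this is an equality.

Write $E=E_\eta$ with $\eta$ dominant, and let $F\subset\ad E$ be the sum of the summands of degree at least $2$. It is non-zero by \S\ref{bundles}. The sections of $\ad E(-p_1-p_2)$ span $F$ generically. Their covariant derivatives lie in $H^0(\ad E\otimes\Omega)=H^0(F\otimes\Omega)$. Hence $F$ is $\nabla$-stable. A fibre of $F$ is a non-zero $B$-stable subspace of $\n$, so its normalizer is a proper parabolic subgroup. This subgroup contains the monodromy, a contradiction.
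\end{proof}

\section{Rigid Connections on Non-trivial Bundles}

In this section $D=\{\infty,1,-1\}$. We first write down a nilpotent Higgs field on a non-trivial bundle. We then deform it to a family of connections on the same bundle (Proposition \ref{existence}), using a contracting $\C^*$-action of the kind found in Simpson's work on opers \cite{Simpson}. Finally, we deduce Theorem \ref{main}(2).

\subsection{The Coweight $\eta$}\label{table}
Let $\g$ and the set of nodes $J$ be as in the following table. The set $J$ is one of the two colour classes of the Dynkin diagram. Define the coweight $\eta$ by
\[
\langle\alpha_j,\eta\rangle=1\quad(j\in J),\qquad\langle\alpha_j,\eta\rangle=-1\quad(j\notin J).
\]
Set $f_J=\sum_{j\in J}f_j$ and $f_{J'}=\sum_{j\notin J}f_j$, and let $\bO$ be the orbit of $f_J$.
\[
\begin{array}{l|l|l|l|c}
\g&J&\eta&\bO&\dim\bO\\\hline
B_n,\ n\geq3\text{ odd}&1,3,\ldots,n&\varepsilon_1+\varepsilon_3+\cdots+\varepsilon_n&(3,2^{n-1})&n^2+n\\
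D_n,\ n\geq4\text{ even}&1,3,\ldots,n-1,\ n&\varepsilon_1+\varepsilon_3+\cdots+\varepsilon_{n-1}&(3,2^{n-2},1)&n^2\\
G_2&1&(1,1)&\widetilde A_1&8\\
E_7&2,3,5,7&(1,\frac52,3,4,\frac72,2,\frac32)&4A_1&70\\
E_8&2,3,5,7&(2,4,5,7,6,4,3,1)&4A_1&128
\end{array}
\]
In the last three rows $\eta$ is written in the basis of simple coroots. The element $f_J$ is regular nilpotent in the Levi subalgebra attached to $J$. This identifies $\bO$, and the dimensions are those of \cite[\S6.1, \S8.4]{CM}.

\begin{lemma}\label{eta}
In each row of the table:
\begin{enumerate}
\item $\eta=\sum m_j\alpha_j^\vee$ with all $m_j>0$.
\item $\langle\alpha,\eta\rangle\geq-1$ for every positive root $\alpha$.
\item $\langle\alpha,\eta\rangle=2$ for some root $\alpha$.
\item $\dim\bO=\dim B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (4) are read off from the table. For (3), take $\varepsilon_1+\varepsilon_3$ in types $B$ and $D$, $3\alpha_1+\alpha_2$ in type $G_2$, and $\alpha_2+\alpha_3+\alpha_4+\alpha_5$ in type $E$. Part (2) is clear in types $B$ and $D$. In type $G_2$, the values of $\eta$ on the positive roots are $1,-1,0,1,2,1$.

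In type $E_7$ (resp.\ $E_8$), identify roots with coroots. Then $\eta$ has squared length $7/2$ (resp.\ $4$) and height $35/2$ (resp.\ $32$). By Cauchy--Schwarz, $|\langle\alpha,\eta\rangle|\leq2$ for all roots. Suppose that $\langle\alpha,\eta\rangle=-2$ with $\alpha>0$. Then the weight $\eta+\alpha$ has squared length $3/2$ (resp.\ $2$), so it is a conjugate of the minuscule weight (resp.\ a root). Its height is therefore at most $27/2$ (resp.\ $29$). This is impossible, since its height exceeds that of $\eta$.
\end{proof}

\subsection{The Higgs Field}
Let $E=E_\eta$, a bundle for the adjoint group. We trivialize it over $\C$ so that the global sections of the summand of $\ad E$ indexed by $\alpha$ are the polynomials in $z$ of degree at most $\langle\alpha,\eta\rangle$. At $\infty$ we use the frames $z^{\langle\alpha,\eta\rangle}$. The connection $d$ is then logarithmic, with residue $-\eta$ at $\infty$. Since $E$ is induced from a torus, we have subbundles $\bb_E,\bb^-_E,\n^-_E$ of $\ad E$. Set
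\[
\varphi=\Bigl(\frac{f_J}{z^2-1}+f_{J'}\Bigr)dz\ \in\ H^0(\n^-_E\otimes\Omega(D)).
\]
Its residues are $\varphi_{\pm1}=\pm f_J/2$ and $\varphi_\infty=-(f_J+f_{J'})$.

\begin{lemma}\label{noauto}
If $a\in H^0(\bb^-_E)$ and $[\varphi,a]=0$, then $a=0$.
\end{lemma}
\begin{proof}
Fix $z_0\notin D$, and set $x=a(z_0)$. Line bundles of negative degree have no sections, so $x$ is a sum of eigenvectors of $\ad\eta$ with eigenvalues $\geq0$. Further, $x$ commutes with some $\sum c_jf_j$ with all $c_j\neq0$. After conjugating by $T$, we may assume that $x$ commutes with $f=\sum\sqrt{m_j}f_j$, where the $m_j$ are as in Lemma \ref{eta}(1).

Set $e=\sum\sqrt{m_j}e_j$, so that $[e,f]=\eta$. There is a positive definite Hermitian form on $\g$ for which each $\ad e_j$ is adjoint to $\ad f_j$. For this form,
\[
0\leq([\eta,x],x)=\|[f,x]\|^2-\|[e,x]\|^2=-\|[e,x]\|^2.
\]
So $x$ commutes with both $e$ and $f$. By \S\ref{kostant}, we get $x\in\n\cap\n^-=0$.
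\end{proof}

\begin{lemma}\label{surjective}
The residue map
\[
H^0(\bb_E\otimes\Omega(D))\longrightarrow\bigoplus_{p\in D}\bb/[\n,\varphi_p]
\]
is surjective.
\end{lemma}
\begin{proof}
A linear form on the target is a triple of elements $a_p\in\bb^-$ with $a_p$ orthogonal to $[\n,\varphi_p]$. Then $[\varphi_p,a_p]$ is orthogonal to $\n$ and lies in $\n^-$, so it is zero.

Suppose that the form kills the image. By Serre duality, applied to
\[
0\to\bb_E\otimes\Omega\to\bb_E\otimes\Omega(D)\to\bigoplus_{p\in D}\bb\to0,
\]
there is $a\in H^0(\bb^-_E)$ with $a(p)=a_p$ for all $p\in D$. The section $[\varphi,a]$ has no residues, so it lies in $H^0(\n^-_E\otimes\Omega)$. This space is zero, since the summands of $\n^-_E$ have degree at most $1$ by Lemma \ref{eta}(2). Lemma \ref{noauto} now gives $a=0$.
\end{proof}

\begin{prop}\label{existence}
For every $c\in\ft/W$, there is a connection on $E$ of the form
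\[
\nabla=d+\varphi+\psi,\qquad\psi\in H^0(\bb_E\otimes\Omega(D)),
\]
whose residues at $\pm1$ lie in $\bO$, and whose residue at $\infty$ is a regular element of $\chi^{-1}(c)$.
\end{prop}
\begin{proof}
Write $\psi_p=\Res_p\psi$, and consider the morphism
\[
\Psi:\C\times H^0(\bb_E\otimes\Omega(D))\times N\times N\longrightarrow\C\times\ft/W\times\bb\times\bb
\]
that sends $(t,\psi,u_1,u_{-1})$ to
\[
\Bigl(t,\ \chi(\varphi_\infty-t\eta+\psi_\infty),\ \bigl(\Ad(u_p)(\varphi_p+\psi_p)-\varphi_p\bigr)_{p=\pm1}\Bigr).
\]
It sends $(0,0,1,1)$ to the origin. By \S\ref{kostant}, the differential of $\chi$ at $\varphi_\infty$ is surjective on $\bb$ and kills $[\n,\varphi_\infty]$. Together with Lemma \ref{surjective}, this shows that $\Psi$ is a submersion at $(0,0,1,1)$. So its image contains a neighbourhood of the origin.

Let $s\in\C^*$ act on $\g$ by $s\Ad(\rho^\vee(s))$, on $N$ by conjugation by $\rho^\vee(s)$, and on $\C$ and $\ft/W$ by scaling. This action fixes each $\varphi_p$, and $\Psi$ is equivariant. All weights on the target are positive. Hence $\Psi$ is surjective.

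Take a preimage of $(1,c,0,0)$. The residues of the corresponding connection at $\pm1$ are conjugate to $\pm f_J/2\in\bO$. The residue at $\infty$ lies in $\chi^{-1}(c)$ and in $\varphi_\infty+\bb$, so it is regular by \S\ref{kostant}.
\end{proof}

\begin{theorem}\label{negative}
Suppose that $-1\in W$ and that $G$ is not isomorphic to a symplectic group. There is a nilpotent orbit $\bO$ of dimension $\dim B$ with the following property. For every very general $b\in\ft$, there is an irreducible rigid $G$-connection with residues in $G\cdot b,\ \bO,\ \bO$ whose bundle is non-trivial.
\end{theorem}
\begin{proof}
The groups in question are those of the table, together with $F_4$ and $B_n$ for even $n\geq4$.

Any connection with these residues is irreducible. Indeed, otherwise \eqref{degree} would make $\langle w\omega,b\rangle$ an integer for some $w\in W$ and some fundamental weight $\omega$. It is rigid by \eqref{dimension}, since
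\begin{equation}\label{rigid}
(\dim G-r)+2\dim B=2\dim G.
\end{equation}
So it is enough to construct one such connection on a non-trivial bundle.

\emph{Case 1: $\g$ is in the table and $\eta\in Q^\vee$.} Apply Proposition \ref{existence} with $c=\chi(b)$.

\emph{Case 2: $\g$ is in the table and $\eta\notin Q^\vee$.} Let $\mu$ be the minuscule coweight congruent to $\eta$ modulo $Q^\vee$. Apply Proposition \ref{existence} with $c=\chi(b-\mu)$. Since $b-\mu$ is regular semisimple and non-resonant, we have $\nabla=d+(b-\mu)\,dw/w$ in a suitable frame at $\infty$. Multiply this frame by $w^\mu$. This gives a new bundle $E'$, equal to $E$ away from $\infty$, on which $\nabla$ is logarithmic with residue $b$ at $\infty$. The topological type of $E'$ is the class of $\eta-\mu$, so $(E',\nabla)$ lifts to $G$.

As $\mu$ is minuscule, we have $\ad E\subset(\ad E')(\infty)$. By Lemma \ref{eta}(3), $\ad E$ contains $\cO(2)$, which has no non-zero map to a sum of copies of $\cO(1)$. Hence $E'$ is non-trivial.

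\emph{Case 3: $\g$ is $B_n$ with $n$ even, or $F_4$.} The long roots give a subgroup $Spin_{2n}$ (resp.\ $Spin_8$) containing $T$. Extend to $G$ the connection already constructed for this subgroup. The bundle stays non-trivial by \S\ref{bundles}. Let $\bO$ be the $G$-orbit of its nilpotent residues; it remains to check that $\dim\bO=\dim B$.

In type $B_n$ the partition is $(3,2^{n-2},1^2)$, and the dimension is $n^2+n$. In type $F_4$, the Lie algebra is the sum of $\mathfrak{so}_8$ and its three $8$-dimensional representations. The set $J=\{1,3,4\}$ is stable under triality, so $f_J$ has Jordan type $(3,2,2,1)$ on each of these. Its centralizer has dimension $12+3\cdot4=24$, and its orbit has dimension $28$, as required.
\end{proof}

\section{The Deligne--Simpson Problem and Purity}

In this section we prove Theorem \ref{second}. We first take $c=0$ in Proposition \ref{existence} to get a rigid local system with unipotent local monodromy, and show that it has no additive counterpart. We then deform the three classes. This produces cycles in the character variety that lie far from the monodromy of small Fuchsian systems.

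\begin{prop}\label{unipotent}
Let $G$ be one of $G_2$, $E_8$, $Spin_{8m-1}$, $Spin_{8m}$. Let $\bO_1$ be the regular nilpotent orbit, and let $\bO_2=\bO_3=\bO$ be as in \S\ref{table}. There is an irreducible triple $\mathbf u=(u_1,u_2,u_3)$ with $u_i\in\exp(\bO_i)$ and $u_1u_2u_3=1$. Its stabilizer in $G$ is the centre.
\end{prop}
\begin{proof}
The table shows that $\eta\in Q^\vee$ for these groups. Let $\mathbf u$ be the monodromy of the connection $\nabla=d+\varphi+\psi$ of Proposition \ref{existence} with $c=0$. The residues are nilpotent, hence non-resonant, and nilpotent orbits are stable under scaling. So $u_i\in\exp(\bO_i)$.

Suppose that $\mathbf u$ is reducible, and let $\ell\subset V(\omega)_E$ be as in \S\ref{connections}. By \eqref{degree}, we have $\deg\ell=0$. Grade $V(\omega)_E$ by the eigenvalues of $\rho^\vee$. Let $v$ be a non-zero rational section of $\ell$, and $v_0$ its non-zero component of least degree. The operator $\varphi$ lowers degrees by one, while $d+\psi$ does not lower them. Since $\nabla v$ is proportional to $v$, we get $\varphi v_0=0$.

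Now $v_0$ is a limit of multiples of $T$-translates of $v$, so its line also lies in the closed orbit. As $\varphi$ is generically regular nilpotent, $v_0$ is a lowest weight vector by \S\ref{kostant}. Thus $\ell$ has a non-zero map to the lowest weight summand of $V(\omega)_E$. That summand has negative degree by Lemma \ref{eta}(1), a contradiction.

Finally, the stabilizer of $\mathbf u$ is finite. It lies in the centralizer of the regular unipotent element $u_1$, which is the product of the centre and a unipotent group.
\end{proof}

\begin{remark}
Rigid local systems with closely related local data have been constructed by Dettweiler and Reiter \cite{DR} for $G_2$, and by Yun \cite{Yun} in types $D_{2n}$, $G_2$, $E_7$ and $E_8$. In these types, we expect $\mathbf u$ to be the pull-back of their local system along a double cover of $\PP$. We do not use this. What is new here is the comparison with Fuchsian systems.
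\end{remark}

\begin{theorem}\label{DS}
Let $\bO_1,\ldots,\bO_k$ be nilpotent orbits. If the additive Deligne--Simpson problem for the $\bO_i$ has a solution, then so does the multiplicative problem for the classes $\exp(\bO_i)$. The converse holds for $SL_n$ and $Sp_{2n}$. It fails for the groups and orbits of Proposition \ref{unipotent}.
\end{theorem}
\begin{proof}
Consider a Fuchsian system with nilpotent residues $A_i$. If the $A_i$ lie in a proper parabolic subalgebra, then the monodromy is reducible. Conversely, suppose that the monodromy is reducible. The subbundle $\ell$ of \S\ref{connections} has degree zero in a trivial bundle, so it is constant. Hence the $A_i$ lie in a proper parabolic subalgebra. This proves the first claim.

An irreducible local system with local monodromy in the $\exp(\bO_i)$ comes from a connection with residues in the $\bO_i$, namely its canonical extension \cite{Deligne}. For $SL_n$ and $Sp_{2n}$, Theorem \ref{positive} gives a nearby Fuchsian system with residues in the same orbits. Its monodromy is still irreducible, and the second claim follows.

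For the last claim, suppose that $(A_1,A_2,A_3)$ is an irreducible additive solution. The common centralizer of the $A_i$ in $\g$ is zero, so the sum map $\bO_1\times\bO_2\times\bO_3\to\g$ is a submersion at this point. By \eqref{rigid}, the kernel of its differential has dimension $\dim G$. So the kernel is the tangent space to the $G$-orbit. The vector $(A_1,A_2,A_3)$ lies in this kernel, because the $\bO_i$ are stable under scaling. Hence there is $h\in\g$ with $[h,A_i]=A_i$ for all $i$. The same equations hold for the semisimple part of $h$. The sum of its eigenspaces for eigenvalues of non-negative real part is a proper parabolic subalgebra containing the $A_i$, a contradiction.
\end{proof}

\subsection{The Monodromy Map}
Let $b_1,b_2,b_3\in\ft$ be regular elements that are \emph{generic}, that is, $\sum\langle\omega,w_ib_i\rangle\neq0$ for all fundamental weights $\omega$ and all $w_i\in W$. For $\epsilon\in\C^*$, set
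\begin{align*}
Y_\epsilon&=\{(A_i)\mid A_i\in G\cdot\epsilon b_i,\ A_1+A_2+A_3=0\}/\!/G,\\
X_\epsilon&=\{(g_i)\mid g_i\in G\cdot\exp(-2\pi i\epsilon b_i),\ g_1g_2g_3=1\}/\!/G.
\end{align*}
For small $\epsilon$ all these triples are irreducible. Both varieties then have finite quotient singularities and dimension $d=\dim G-3r$, and monodromy defines a holomorphic map $\nu:Y_\epsilon\to X_\epsilon$. The analogue for $G$ of the purity conjecture of \cite{HLRV} asserts that $\nu^*$ maps the pure part $W_jH^j(X_\epsilon,\Q)$ isomorphically onto $H^j(Y_\epsilon,\Q)$ for all $j$.

\subsection{Slodowy Slices}\label{slices}
Let $S$ be a Slodowy slice at a nilpotent element $x$. Its simultaneous resolution is a smooth family over $\ft$, whose fibre over a regular element $b$ is $S\cap G\cdot b$ (cf.\ \cite{Slodowy}). The central fibre contains the Springer fibre of $x$ as a compact subvariety of half its dimension. The intersection form on the components of the Springer fibre is non-degenerate (cf.\ \cite{BM,dCM}). Compact cycles move to nearby fibres of a smooth family, keeping their intersection numbers. Hence, for any neighbourhood $S^\circ$ of $x$ in $S$ and all sufficiently small regular $b$, the manifold $S^\circ\cap G\cdot b$ contains two compact cycles of middle dimension with non-zero intersection number.

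\begin{theorem}\label{purity}
Let $G$ be one of $G_2$, $E_8$, $Spin_{8m-1}$, $Spin_{8m}$. For all sufficiently small $\epsilon\neq0$, the map
\[
\nu^*:W_dH^d(X_\epsilon,\Q)\longrightarrow H^d(Y_\epsilon,\Q)
\]
is not injective.
\end{theorem}
\begin{proof}
All the $X_\epsilon$ lie in $X=\{(g_i)\in G^3\mid g_1g_2g_3=1\}/\!/G$. Let $\mathbf u$ be as in Proposition \ref{unipotent}. Choose disjoint open neighbourhoods $U$ of $\mathbf u$ and $U'$ of $(1,1,1)$ in $X$.

We first describe $X_\epsilon\cap U$. The orbit of $\mathbf u$ is closed and its stabilizer is central. So, after shrinking, we may identify $U$ with a transversal to this orbit in the smooth variety of triples with product $1$. It has dimension $\dim G$. Write $u_i=\exp(-2\pi ix_i)$ with $x_i\in\bO_i$, and let $S_i$ be a Slodowy slice at $x_i$. Near $x_i$, the space $\g$ is a product of $\bO_i$ and $S_i$. This gives a submersion $\sigma_i$ from a neighbourhood of $u_i$ in $G$ to $S_i$, such that $g$ is conjugate to $\exp(-2\pi i\sigma_i(g))$. The kernel of its differential at $u_i$ is the tangent space to the class of $u_i$. Consider
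\[
\sigma=(\sigma_1,\sigma_2,\sigma_3):U\longrightarrow S_1\times S_2\times S_3.
\]
By \eqref{rigid}, the target also has dimension $\dim G$.

Since $\mathbf u$ is irreducible, the product map $\prod\exp(\bO_i)\to G$ is a submersion at $\mathbf u$. The kernel of its differential has dimension $\dim G$ by \eqref{rigid}, so it is the tangent space to the orbit of $\mathbf u$. This space meets the tangent space of $U$ in zero. Hence the differential of $\sigma$ at $\mathbf u$ is injective. After shrinking again, $\sigma$ is an isomorphism onto a product of neighbourhoods $S_i^\circ$ of the $x_i$. The exponential map is injective on an invariant neighbourhood of the nilpotent cone, so for small $\epsilon$ we get
\[
X_\epsilon\cap U\cong\prod_{i=1}^3\bigl(S_i^\circ\cap G\cdot\epsilon b_i\bigr).
\]

By \S\ref{slices}, this manifold contains compact $d$-cycles $Z,Z'$ with $Z\cdot Z'\neq0$. Let $\zeta\in H^d(X_\epsilon,\Q)$ be the image of the Poincar\'e dual of $Z$ under
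\[
H^d_c(X_\epsilon\cap U,\Q)\to H^d_c(X_\epsilon,\Q)\to H^d(X_\epsilon,\Q).
\]
It is non-zero, because it pairs non-trivially with $Z'$. It lies in $W_d$, because $H^d_c(X_\epsilon,\Q)$ has weights at most $d$. It vanishes on every cycle that avoids $U$.

Finally, choose a compact set $K\subset Y_1$ that carries all the homology of $Y_1$. Scaling identifies $Y_1$ with $Y_\epsilon$, so $\epsilon K$ carries all the homology of $Y_\epsilon$. For small $\epsilon$, we have $\nu(\epsilon K)\subset U'$. Hence $\nu^*\zeta=0$.
\end{proof}

\end{document}
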